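\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Equivariant Vector Bundles of Low Rank on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bT}{\overline{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\TW}{TW}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
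\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\begin{abstract}
Consider any faithful action of a torus of dimension at least two on $\PP^n$ in characteristic zero. We prove that every equivariant vector bundle of rank at most $n/48$ is a sum of line bundles. If the action has only finitely many orbits of dimension at most one, this holds up to rank $n/2$. No stability is assumed. In every characteristic, we show that a bundle of rank $r$ splits if it is equivariant for a non-trivial torus action with a fixed component of dimension at least $r$. This gives the optimal form of a theorem of Ilten and S\"u\ss{} and answers their question. The proofs combine the Cayley--Hamilton identity for the Atiyah class with the incidence geometry of the weights of the action.
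\end{abstract}
\maketitle

\section{Introduction}
Hartshorne conjectured in \cite[Conjecture 6.3]{hartshorne} that rank two vector bundles on $\PP^n$ are sums of line bundles once $n\geq 7$. More generally, one expects splitting whenever the rank is at most a fixed fraction of $n$. Kaneyama \cite{kaneyama} and Klyachko \cite{klyachko} confirmed this for bundles which are equivariant under the full $n$-dimensional torus: these split in every rank $r<n$. Ilten and S\"u\ss{} \cite[Section 8]{ilten-suess} treated the subtorus which scales $m$ of the coordinates, and obtained splitting for $r<\min\{n,m+3\}$. Stapleton \cite{stapleton} later gave another proof in rank two. In all of these results the action is a special one, and the dimension of the torus has to grow with the rank.

The aim of this article is to remove both restrictions. We show that a two-dimensional torus, acting with arbitrary weights, already forces splitting in a range of ranks which is linear in $n$. Throughout, $K$ is an algebraically closed field.

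\begin{theorem}\label{thm:main}
Suppose that $\Char K=0$. Let $\bT$ be a torus of dimension at least two acting faithfully on $\PP^n$, and let $\V$ be a $\bT$-equivariant vector bundle of rank $r$. Then $\V$ is a direct sum of equivariant line bundles in each of the following cases:
\begin{enumerate}
\item $r\leq n/48$;
\item $r\leq n/2$, and $\bT$ has only finitely many orbits of dimension at most one.
\end{enumerate}
\end{theorem}

In particular, the symmetry group of a non-split bundle of rank at most $n/48$ has rank at most one, see Corollary \ref{cor:symmetry}. The constant $48$ has not been optimized, but the tangent bundle shows that the range can be no better than linear. The hypothesis in the second case is satisfied when the weights of the action are in general position. The bound in that case is sharp for $r=2$ and $r=3$, and the statement fails in characteristic two, see Example \ref{ex:sharp}.

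Actions with large fixed loci can be treated in any characteristic.

\begin{theorem}\label{thm:fixed}
Let $\bT$ be a non-trivial torus acting faithfully on $\PP^n$, and let $\V$ be a $\bT$-equivariant vector bundle of rank $r$. Then $\V$ is a direct sum of equivariant line bundles in each of the following cases:
\begin{enumerate}
\item some fixed component has dimension at least $r$;
\item $\dim\bT\geq 2$, and the fixed components of dimension at least three span a linear space of dimension at least $12r-1$.
\end{enumerate}
\end{theorem}

Applied to the $K^*$-action scaling one coordinate, the first part replaces the bound $\min\{n,m+3\}$ of \cite{ilten-suess} by the optimal bound $n$. It rests on Lemma \ref{lemma:sub}, which answers the question at the end of \cite[Section 8]{ilten-suess}.

To prove Theorem \ref{thm:main}, we view the weights of a two-dimensional torus as a configuration of $n+1$ points in a plane, counted with multiplicity. We show that if a non-split bundle of rank $r$ exists, then no point of the configuration can lie on many connecting lines. For points of multiplicity at least four this is done in Section \ref{sec:fixed}, with a bound that takes the multiplicities of the other points into account. For arbitrary points it takes two steps. In Section \ref{sec:roots} we show that the fibers at the fixed points agree with those of a sum of line bundles; this is the only place where the characteristic matters. In Section \ref{sec:sections} we use this numerical information to produce a section without zeros. On the other hand, the orbifold Bogomolov--Miyaoka--Yau inequality guarantees that some point does lie on many lines, see Section \ref{sec:config}. The two estimates are compared in Section \ref{sec:splitting}.

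Our results fall short of Hartshorne's conjecture, which assumes no symmetry. They also leave open one class of torus actions, namely $K^*$-actions all of whose fixed components have dimension less than $r$; see Question \ref{question}.

\section{Preliminaries}

\subsection{Weights}
Let $\bT$ act faithfully on $\PP^n$, and let $T$ be its preimage in $\mathrm{GL}_{n+1}$. This is a torus containing the scalars. We write $M$ for its character lattice, $N$ for the dual lattice, and $\deg\in N$ for the subgroup of scalars. Choose semi-invariant coordinates $x_0,\ldots,x_n$, of weights $w_0,\ldots,w_n\in M$, and set $S=K[x_0,\ldots,x_n]$.

The $w_i$ generate $M$. Since $\deg(w_i)=1$, they are primitive, and we regard them as points which span the affine space $\{\deg=1\}\subset M_\QQ$ of dimension $\dim\bT$. The \emph{multiplicity} $\mu(w)$ of a weight $w$ is the number of $i$ with $w_i=w$. The fixed components of $\PP^n$ correspond to the distinct weights $w$, and have dimension $\mu(w)-1$. A \emph{connecting line} is an affine line containing at least two distinct weights.

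Let $U=\A^{n+1}\setminus\{0\}$, and let $e_i\in U$ be the $i$th unit vector. A \emph{$T$-bundle} is a $T$-equivariant vector bundle on $U$. The pullback of a $\bT$-equivariant bundle on $\PP^n$ is a $T$-bundle, and every $T$-bundle descends to a vector bundle on $\PP^n$. We denote by $\CO\langle u\rangle$ the trivial line bundle with a generator of weight $u\in M$.

We call a bundle \emph{free} if it is trivial as a vector bundle. By the graded Nakayama lemma, a free $T$-bundle is a direct sum of bundles $\CO\langle u\rangle$, and its equivariant direct summands are free. Thus an equivariant bundle on $\PP^n$ splits equivariantly if and only if its pullback to $U$ is free.

For $I\subset\{0,\ldots,n\}$, let $\A^I$ be the subspace spanned by the $e_i$ with $i\in I$, and set $U_I=\A^I\setminus\{0\}$. We will use the following standard facts, the first two of which are due to Horrocks \cite{horrocks64}.
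\begin{itemize}
\item A $T$-bundle $\E$ is free if and only if $H^i(U,\E)=0$ for $0<i<n$.
\item If $|I|\geq 3$, then $\E$ is free if and only if $\E|_{U_I}$ is free.
\item Line bundles on $U$ are free, and so are $T$-bundles on $U_I$ when $|I|=2$.
\item For any $J$ we have $H^i(U_I\times\A^J,\CO)=0$ for $0<i<|I|-1$. In particular, if $|I|\geq3$, then extensions of free bundles on $U_I\times \A^J$ are free.
\end{itemize}
The fact that the $w_i$ generate $M$ will not be used in Sections \ref{sec:fixed} and \ref{sec:sections}. The results of those sections therefore apply equally to $T$-bundles on any $U_I$.

\subsection{Eigenbundles and Filtrations}
Let $M_I\subset M$ be the saturation of the sublattice generated by the $w_i$ with $i\in I$. The subtorus of $T$ with character lattice $M/M_I$ acts trivially on $U_I$. Hence any $T$-bundle $\E$ decomposes on $U_I$ into eigenbundles
$$
\E|_{U_I}=\bigoplus_{c\in M/M_I}\E_{I,c}.
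$$
For $\emptyset\neq J\subset I$, the restriction of $\E_{I,c}$ to $U_J$ is the sum of those $\E_{J,c'}$ for which $c'$ maps to $c$. Taking $I=\{i\}$, we obtain a multiset of $\rk\E$ elements of $M/\ZZ w_i$, the \emph{weights of $\E$ at $e_i$}.

When $J$ has one element, the filtration below is the one used in \cite{klyachko} and \cite{ilten-suess}.

\begin{lemma}\label{lemma:filt}
Let $I$ and $J$ be disjoint, and let $\lambda\in N$ vanish on $w_i$ for $i\in I$ and be positive on $w_j$ for $j\in J$. Let $p:U_I\times\A^J\to U_I$ be the projection. Then the restriction of a $T$-bundle $\E$ to $U_I\times \A^J$ has an increasing filtration by $T$-invariant sub-bundles, whose $k$th graded piece is the pullback along $p$ of the eigenbundle of $\E|_{U_I}$ of $\lambda$-weight $k$. The filtration splits over $U_I\times\{0\}$.
\end{lemma}
\begin{proof}
Let $\E(k)$ be the subsheaf generated by the local sections of $p_*\E$ of $\lambda$-weight at most $k$. It is $T$-invariant. Over a small affine open subset of $U_I$, choose bases of the $\lambda$-eigenbundles and lift them to $\lambda$-homogeneous sections of $\E$. The locus where these lifts fail to be a basis is closed, $\lambda$-invariant, and disjoint from the zero section of $p$, so it is empty. Now $\E(k)$ is spanned by the basis elements of weight at most $k$. The weight $k$ part of $p_*(\E(k)/\E(k-1))$ restricts isomorphically to the corresponding eigenbundle and generates $\E(k)/\E(k-1)$ freely. The claims follow.
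\end{proof}

\section{Large Fixed Components}\label{sec:fixed}
In this section $K$ has arbitrary characteristic.

\subsection{Sub-bundles of Split Bundles}
For sub-bundles of a trivial bundle on projective space, the following lemma is Tango's theorem on morphisms to Grassmannians \cite{tango74}. The device of playing two disjoint zero loci against each other is a familiar one; compare Faltings' work on bundles with few generators \cite{faltings}.

\begin{lemma}\label{lemma:sub}
Let $K^*$ act on $\A^m$ with positive weights, and let
$$
0\to\F\to\E\to\Q\to0
$$
be an exact sequence of equivariant vector bundles on $\A^m\setminus\{0\}$. If $\E$ is free and $\rk\E<m$, then $\F$ and $\Q$ are free.
\end{lemma}
\begin{proof}
We use induction on $\rk\E$. We may assume that $\F$ and $\Q$ are non-zero, so $m\geq3$. Let $s$ be a member of a homogeneous basis of $\E$, and $s^*$ the corresponding member of the dual basis. Let $Z$ be the zero locus of the image of $s$ in $\Q$, and $Z'$ that of the image of $s^*$ in $\F^*$. Since $s^*(s)=1$, these loci are disjoint.

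Suppose that both are non-empty. They have codimension at most $\rk\Q$ and $\rk\F$ respectively, and being invariant, all their components have the origin in their closure. The closures then meet in dimension at least $m-\rk\E>0$, a contradiction.

After dualizing if necessary, we may thus assume that $Z=\emptyset$. Then
$$0\to\F\to\E/\CO s\to\Q/\CO s\to0$$
is an exact sequence of vector bundles. By induction $\F$ and $\Q/\CO s$ are free, and hence so is $\Q$.
\end{proof}

\begin{rem}
In particular, every sub-bundle and every quotient bundle of a sum of at most $n$ line bundles on $\PP^n$ splits. The exact sequences asked for at the end of \cite[Section 8]{ilten-suess} therefore do not exist.
\end{rem}

\begin{prop}\label{prop:fixed}
Let $\E$ be a $T$-bundle of rank $r$ which is not free. If $M_I$ does not contain all of the weights $w_j$, then $|I|\leq r$.
\end{prop}
\begin{proof}
Note that $r\geq 2$. Suppose that $|I|>r$ and $w_j\notin M_I$. Choose $\lambda\in N$ vanishing on $M_I$ with $\lambda(w_j)>0$. The one-parameter subgroup $\lambda(w_j)\deg-\lambda$ fixes $x_j$ and acts with positive weight on every $x_i$, $i\in I$. The restriction of $\E$ to the affine space $\A^I+e_j\subset U$ is equivariant for this subgroup, hence free.

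Now restrict the filtration of Lemma \ref{lemma:filt}, with $J=\{j\}$, to $U_I+e_j$. Repeated use of Lemma \ref{lemma:sub} shows that its graded pieces are free. Their direct sum is $\E|_{U_I}$. As $|I|\geq3$, the bundle $\E$ is free, a contradiction.
\end{proof}

\subsection{Lines Through a Multiple Weight}

\begin{prop}\label{prop:heavy}
Let $\E$ be a $T$-bundle of rank $r$ which is not free, and let $w$ be a weight with $\mu(w)\geq4$. If $v_1,\ldots,v_q$ are weights different from $w$ which lie on distinct lines through $w$, then
$$
\mu(v_1)+\cdots+\mu(v_q)<2r.
$$
\end{prop}
\begin{proof}
Let $I$ consist of four indices $i$ with $w_i=w$. Since $\E|_{U_I}$ is not free, some eigenbundle $\E_{I,c}$ is not free. Among these, choose $\F=\E_{I,c_0}$ of minimal rank $k$.

Fix one of the given weights $v$, and let $J=\{j\mid w_j=v\}$. Let $\B$ be the eigenbundle of $\E|_{U_{I\cup J}}$ whose restriction to $U_I$ contains $\F$, and write $\rk\B=k+s(v)$. Thus $s(v)$ is the total rank of those $\E_{I,c}$ for which $c-c_0$ is a non-zero rational multiple of the image of $v$ in $M/\ZZ w$. The images of $v_1,\ldots,v_q$ are pairwise linearly independent, so
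$$s(v_1)+\cdots+s(v_q)\leq r-k.$$
It therefore suffices to show that $|J|\leq2s(v)$.

The bundle $\B$ is not free, so Proposition \ref{prop:fixed} gives $|J|\leq k+s(v)$. If $\B|_{U_I}$ contains a non-free eigenbundle other than $\F$, then $s(v)\geq k$ by the minimality of $k$, and we are done.

Assume now that all the other eigenbundles in $\B|_{U_I}$ are free. One of $H^1(U_I,\F)$ and $H^2(U_I,\F)$ is non-zero. By Serre duality on $\PP^3$, after replacing $\E$ by $\E^*$ we may assume that $H=H^1(U_I,\F)\neq0$. This is a graded module of finite length over $K[\A^I]$. We fix a surjection $\phi$ from $H$ onto the residue field of the origin.

Choose $\lambda\in N$ with $\lambda(w)=0<\lambda(v)$. It takes distinct values on the eigenbundles of $\B|_{U_I}$. By Lemma \ref{lemma:filt} there are sub-bundles $\B'\subset\B''\subset\B$ on $U_I\times\A^J$ such that $\B''/\B'=p^*\F$, while $\B'$ and $\B/\B''$ are iterated extensions of free bundles, hence free. Set $b=\rk\B/\B''\leq s(v)$. The extension
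\begin{equation}\label{eqn:ext}
0\to p^*\F\to\B/\B'\to\CO^b\to0
\end{equation}
is given by classes $\delta_1,\ldots,\delta_b\in H\otimes_K K[\A^J]$. Applying $\phi$ to them, we obtain polynomials $g_1,\ldots,g_b\in K[\A^J]$. These vanish at $0$, since \eqref{eqn:ext} splits over $U_I\times\{0\}$.

For $y\in\A^J\setminus\{0\}$, denote restriction to $U_I\times\{y\}$ by a subscript. The bundle $\B_y$ extends to a vector bundle on $\A^I\times\{y\}$, so $H^1(U_I,\B_y)=0$. Since $|I|=4$, we also have $H^2(U_I,\B'_y)=0$. Hence $H^1(U_I,(\B/\B')_y)=0$, which implies that $\delta_1(y),\ldots,\delta_b(y)$ generate $H$. In particular some $g_a(y)$ is non-zero. The common zero set of $g_1,\ldots,g_b$ is therefore exactly the origin, and $|J|\leq b\leq s(v)$.
\end{proof}

\section{Chern Roots}\label{sec:roots}

\begin{definition}
Let $\E$ be a $T$-bundle of rank $r$. Characters $\ell_1,\ldots,\ell_r\in M$ are \emph{roots} of $\E$ if, for every $i$, their images in $M/\ZZ w_i$ are the weights of $\E$ at $e_i$, counted with multiplicity.
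\end{definition}

In other words, $\E$ has the same weights as $\bigoplus\CO\langle\ell_a\rangle$ at every $e_i$. The goal of this section is the following.

\begin{theorem}\label{thm:roots}
Suppose that $\Char K=0$ and $\dim\bT\geq1$. Then every $T$-bundle of rank $r\leq n/2$ has roots.
\end{theorem}

If $\E$ extended over the origin, the roots would be the weights of its fiber there. We will instead construct the traces which such a fiber would have, using that $U$ has no cohomology in degrees between $0$ and $n$. The Cayley--Hamilton identity then shows that these are the traces of commuting operators.

Several ingredients are classical. The operators $\nu_\xi$ below are those of Bott's residue formula \cite{bott}. Their commutativity up to homotopy is an equivariant form of Kapranov's identity for the Atiyah class \cite{kapranov}. The passage from traces to roots is analogous to the spectral data of a Higgs bundle \cite{chen-ngo}, and we carry it out by the flat extension argument of Curto and Fialkow \cite{curto-fialkow}.

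For the rest of the section, $\Char K=0$ and $\E$ is a $T$-bundle of rank $r\geq 1$.

\subsection{The Atiyah Class}
We use the Thom--Whitney complex of the cover of $U$ by the sets $\{x_j\neq0\}$, see \cite{navarro}. For a quasi-coherent sheaf $\F$ on $U$, an element of $\TW(\F)$ is a family $(\omega_I)$ indexed by the non-empty subsets $I\subset\{0,\ldots,n\}$. Here $\omega_I$ is a polynomial differential form on the simplex $\{\sum_{j\in I}t_j=1\}$ with values in the sections of $\F$ over $\{\prod_{j\in I}x_j\neq0\}$, and the family is compatible with restriction to faces. With the de Rham differential $D$ in the variables $t_j$, this complex computes $H^*(U,\F)$. It is $M$-graded when $\F$ is equivariant.

Set $R=\TW(\CO)$, a graded-commutative differential graded $S$-algebra. The algebra $\TW(\End\E)$ acts on $\TW(\E)$, and the trace is a chain map from $\TW(\End\E)$ to $R$. Brackets will denote graded commutators.

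On each affine set $\{x_j\neq0\}$ choose a $T$-invariant connection $\nabla^j$ on $\E$. This is possible since $T$ is linearly reductive. Define operators on $\TW(\E)$ by
$$
\nabla_i=\sum_jt_j\nabla^j_{\partial/\partial x_i},\qquad \alpha_i=[D,\nabla_i].
$$
Because $\sum dt_j=0$, the operator $\alpha_i$ is a closed element of $\TW(\End\E)$ of degree $1$ and weight $-w_i$.

Let $\ft=\Hom(M,K)$ be the Lie algebra of $T$. For $\xi\in\ft$, let $L_\xi$ be the operator which multiplies sections of weight $u$ by $\xi(u)$. It satisfies the Leibniz rule for the vector field $\sum\xi(w_i)x_i\,\partial/\partial x_i$. Therefore
$$
\nu_\xi=L_\xi-\sum_i\xi(w_i)x_i\nabla_i
$$
is an element of $\TW(\End\E)$ of degree $0$ and weight $0$. It satisfies $D\nu_\xi=-\sum_i\xi(w_i)x_i\alpha_i$.

Let $\fg$ be the complex of free $S$-modules
$$
S\otimes_K\ft\xrightarrow{\ d\ }\bigoplus_{i=0}^nS\theta_i,\qquad d\xi=-\sum_i\xi(w_i)x_i\theta_i,
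$$
in degrees $0$ and $1$, where $\ft$ has weight $0$ and $\theta_i$ has weight $-w_i$. Then $a(\xi)=\nu_\xi$ and $a(\theta_i)=\alpha_i$ define an $S$-linear chain map $a:\fg\to\TW(\End\E)$ of weight zero.

\begin{lemma}\label{lemma:commute}
There is an $S$-linear chain map $\beta:\fg\otimes_S\fg\to\fg$ of weight zero, vanishing on $\ft\otimes\ft$, such that $v\otimes v'\mapsto[a(v),a(v')]$ is homotopic to $a\circ\beta$ by an $S$-linear homotopy of weight zero.
\end{lemma}
\begin{proof}
Set $\beta(\theta_i\otimes\xi)=-\beta(\xi\otimes\theta_i)=\xi(w_i)\theta_i$, and let $\beta$ vanish in degrees $0$ and $2$. Then $\beta(d(\xi\otimes\eta))=0$, so $\beta$ is a chain map. For $v\in\ft$ or $v=\theta_j$, put
$$
h(\theta_i\otimes v)=[\nabla_i,a(v)],\qquad h(\xi\otimes v)=0,
$$
and extend $S$-linearly. We compute $h'=Dh+hd$. First, $h'(\theta_i\otimes\theta_j)=[\alpha_i,\alpha_j]$. Next,
\begin{align*}
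h'(\theta_i\otimes\xi)&=[\alpha_i,\nu_\xi]-\Big[\nabla_i,\sum_j\xi(w_j)x_j\alpha_j\Big]+\sum_j\xi(w_j)x_j[\nabla_i,\alpha_j]\\
&=[\alpha_i,\nu_\xi]-\xi(w_i)\alpha_i.
\end{align*}
Finally,
$$
h'(\xi\otimes v)=-\sum_i\xi(w_i)x_i[\nabla_i,a(v)]=[\nu_\xi,a(v)]-[L_\xi,a(v)],
$$
where $[L_\xi,\nu_\eta]=0$ and $[L_\xi,\alpha_j]=-\xi(w_j)\alpha_j$. In each case $h'=[a,a]-a\circ\beta$.
\end{proof}

\subsection{Traces}
By a \emph{$k$-cocycle} we mean an $S$-linear chain map $\fg^{\otimes k}\to R$ of weight zero. A $k$-linear form on $\ft$ gives a $k$-cocycle, by extending it by zero on the tensors involving some $\theta_i$.

\begin{lemma}\label{lemma:value}
If $k\leq n$, then every $k$-cocycle $c$ is homotopic to a unique $k$-linear form $\bar c$ on $\ft$.
\end{lemma}
\begin{proof}
The only higher cohomology of $\CO$ on $U$ is $H^n(U,\CO)$, all of whose weights $u$ have $\deg(u)\leq-n-1$. Hence $S\to R$ is a quasi-isomorphism in each weight $u$ with $\deg(u)\geq-n$. The complex $\fg^{\otimes k}$ is a bounded complex of free modules, and a basis tensor with $j$ factors $\theta_i$ has a weight $u$ with $\deg(u)=-j\geq-n$. It follows that
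$$
\Hom_S(\fg^{\otimes k},S)\to\Hom_S(\fg^{\otimes k},R)
$$
is a quasi-isomorphism in weight zero. Since $S$ has no weights with $\deg(u)<0$, the weight zero part of the left side is $(\ft^*)^{\otimes k}$, placed in degree $0$.
\end{proof}

By uniqueness, $c\mapsto\bar c$ is linear, and is compatible with permutations of the factors and with tensor products of total length at most $n$. Consider the $k$-cocycles
$$
\tau_k(v_1\otimes\cdots\otimes v_k)=\tr\big(a(v_1)\cdots a(v_k)\big),\qquad\tau_0=r.
$$

\begin{lemma}\label{lemma:traces}
Let $k\leq n$.
\begin{enumerate}
\item The form $\bar\tau_k$ is symmetric.
\item If $\xi(w_i)=0$, then $\bar\tau_k(\xi,\ldots,\xi)=\sum_u\xi(u)^k$, where $u$ runs over the weights of $\E$ at $e_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:commute}, the difference between $\tau_k$ and its composite with a transposition of adjacent factors is homotopic to $\tau_{k-1}\circ(1\otimes\beta\otimes1)$, and hence to $\bar\tau_{k-1}\circ(1\otimes\beta\otimes1)$. The latter is zero, because $\beta$ takes values in $\bigoplus S\theta_j$. This proves the first claim.

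For the second, write $\tau_k-\bar\tau_k=Dh+hd$ and apply both sides to $\xi^{\otimes k}$. We have $h(\xi^{\otimes k})\in R^{-1}=0$, while $hd(\xi^{\otimes k})$ lies in the ideal generated by the functions $\xi(w_j)x_j$. These all vanish at $e_i$. Now take the component indexed by $I=\{i\}$ and evaluate it at $e_i$. There $\nu_\xi$ is the operator induced by $L_\xi$ on the fiber, whose eigenvalues are the $\xi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Let $P_j\subset\Sym\ft$ be the space of elements of degree at most $j$. Since $2r\leq n$, the symmetric forms $\bar\tau_k$ define a linear map $\tau:P_{2r}\to K$ with $\tau(1)=r$. For $\xi\in\ft$, let $\chi_\xi(z)$ be the monic polynomial of degree $r$ whose zeros have power sums $\tau(\xi),\ldots,\tau(\xi^r)$. It is a homogeneous polynomial in $(z,\xi)$.

The coefficients of the characteristic polynomial of an $r\times r$ matrix $X$ are universal polynomials in the $\tr X^k$. Polarize the Cayley--Hamilton identity with respect to $X$, multiply by further matrices $Y_1\cdots Y_s$, and take the trace. The result is a multilinear identity among traces of products. With the usual signs, it also holds for matrices over a graded-commutative algebra. Hence the corresponding linear combination of permuted tensor products of the $\tau_k$ is the zero $(r+s)$-cocycle. For $s\leq r$ we may pass to the associated forms and evaluate on $(\xi,\ldots,\xi,\eta_1,\ldots,\eta_s)$. This gives
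\begin{equation}\label{eqn:ch}
\tau\big(\chi_\xi(\xi)\,g\big)=0\qquad\text{for all }g\in P_r.
\end{equation}
Here $\chi_\xi(\xi)\in P_r$ is obtained by substituting the element $\xi\in\Sym\ft$ for $z$.

Let $Q$ be the quotient of $P_r$ by the radical of the symmetric form $(g,g')=\tau(gg')$. By \eqref{eqn:ch} the radical contains every $\chi_\xi(\xi)$. Their leading terms $\xi^r$ span $\Sym^r\ft$, so $P_{r-1}$ surjects onto $Q$. Define an operator $A_\xi$ on $Q$ by $A_\xi[g]=[\xi g]$ for $g\in P_{r-1}$. It is well defined and self-adjoint, since $(\xi g,g')=(g,\xi g')$ for $g,g'\in P_{r-1}$. Moreover
$$(A_\eta A_\xi[g],[g'])=\tau(\xi\eta gg')$$
is symmetric in $\xi$ and $\eta$, so the $A_\xi$ commute. As they depend linearly on $\xi$, simultaneous triangularization yields a finite set $\Lambda\subset\ft^*$ such that the eigenvalues of $A_\xi$ are the $\ell(\xi)$ with $\ell\in\Lambda$.

We have $A_\xi^k[1]=[\xi^k]$ for $k\leq r$, and in particular $\chi_\xi(A_\xi)[1]=0$. Let $z_1,\ldots,z_r$ be the zeros of $\chi_\xi$. Then
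$$
\big(f(A_\xi)[1],[1]\big)=f(z_1)+\cdots+f(z_r)\qquad\text{for all }f\in K[z],
$$
because both sides vanish on multiples of $\chi_\xi$ and they agree in degrees less than $r$. It follows that each $z_a$ is an eigenvalue of $A_\xi$. Otherwise we could choose $f$ with $f(A_\xi)=0$ and $f(z_a)\neq0$ which vanishes at all zeros different from $z_a$, and this is impossible in characteristic zero.

The hypersurface $\chi_\xi(z)=0$ is thus contained in a finite union of hyperplanes $z=\ell(\xi)$. Hence
$$
\chi_\xi(z)=\prod_{a=1}^r\big(z-\ell_a(\xi)\big)
$$
for some $\ell_a\in\ft^*=M\otimes K$. By Lemma \ref{lemma:traces} and unique factorization, the $\ell_a$ reduce modulo $Kw_i$ to the weights of $\E$ at $e_i$.

It remains to see that each $\ell=\ell_a$ lies in $M$. For every $i$ we may write $\ell=m_i+c_iw_i$ with $m_i\in M$ and $c_i\in K$. Taking degrees shows that $c_i-c_0\in\ZZ$, so $c_0(w_i-w_0)\in M$. The differences $w_i-w_0$ generate the kernel of $\deg$, a non-zero saturated sublattice of $M$. Therefore $c_0\in\ZZ$.
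\end{proof}

\section{Sections Without Zeros}\label{sec:sections}
A bundle with roots need not be free; an example is the pullback of $\mathcal{T}_{\PP^n}\oplus\CO$. In this section we show that it is free if some weight sees the others in sufficiently many directions. The characteristic of $K$ is again arbitrary.

\begin{prop}\label{prop:section}
Let $\E$ be a $T$-bundle of rank $r$ which has roots, and let $q\geq2r-1$. Suppose that, after renumbering the coordinates,
\begin{enumerate}
\item the images of $w_1,\ldots,w_q$ in $M/\ZZ w_0$ are pairwise linearly independent;
\item some $\lambda\in N$ vanishes on $w_0$ and $w_1$ and is positive on $w_2,\ldots,w_q$.
\end{enumerate}
Then $\E$ is free.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $r\geq2$. Then $q\geq3$, so by restricting we may assume that $n=q$. We will find a root $\ell$ and a nowhere vanishing section of weight $\ell$. The quotient of $\E$ by this section is then a $T$-bundle having the remaining roots. It is free by induction, and hence so is $\E$.

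We first choose $\ell$. Pick a linear form $\psi$ on $M_\QQ$ with $\psi(w_0)=1$ and $\psi(w_1)=0$. Among the roots on which $\lambda$ is minimal, let $\ell$ be one on which $\psi$ is maximal. Let $V$ be the subspace of the fiber of $\E$ at $e_0$ whose weight is $\ell$ modulo $w_0$. We claim that the evaluation map
\begin{equation}\label{eqn:eval}
H^0(U,\E)_\ell\to V
\end{equation}
is surjective.

Let $\B$ be the eigenbundle of $\E|_{U_{\{0,1\}}}$ of lowest $\lambda$-weight. Its fiber at $e_0$ contains $V$. It has a homogeneous basis $s_1,\ldots,s_k$, say of weights $m_1,\ldots,m_k$. Considering the fiber at $e_1$, we see that each $m_a$ is congruent modulo $w_1$ to a root on which $\lambda$ is minimal. Hence $\psi(m_a)\leq\psi(\ell)$.

The space $V$ is spanned by the values of those $s_a$ for which $\ell=m_a+d_aw_0$ with $d_a\in\ZZ$. For these, $d_a=\psi(\ell)-\psi(m_a)\geq0$, so $x_0^{d_a}s_a$ is a regular section of $\B$ of weight $\ell$. By Lemma \ref{lemma:filt}, the pullback of $\B$ is a sub-bundle of $\E$ on the complement of $\{x_0=x_1=0\}$. Thus $x_0^{d_a}s_a$ gives a section of $\E$ outside a subset of codimension two, and therefore on all of $U$. This proves the claim.

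Call $j\in\{1,\ldots,q\}$ \emph{good} if every root congruent to $\ell$ modulo $M_{\{0,j\}}$ is congruent to $\ell$ modulo $w_0$. By the first hypothesis, a given root violates this for at most one $j$, and $\ell$ itself violates it for none. Hence at least $q-r+1\geq r$ indices are good.

Let $j$ be good, and consider the eigenbundle $\E_{\{0,j\},\ell}$ on $U_{\{0,j\}}$. Its fiber at $e_0$ is $V$, so it is a direct sum of line bundles $\CO\langle\ell+dw_0\rangle$ with $d\in\ZZ$. Since $\ell$ is a root, the class of $\ell$ modulo $w_j$ is one of its weights at $e_j$. Therefore some summand has $d=0$. Projecting onto this summand, we obtain an equivariant surjection
$$
\pi_j:\E|_{U_{\{0,j\}}}\to\CO\langle\ell\rangle
$$
which is non-zero on $V$. For $\sigma\in H^0(U,\E)_\ell$, the section $\pi_j(\sigma)$ is a constant multiple of the generator. By the surjectivity of \eqref{eqn:eval}, this constant is a non-zero linear function of $\sigma$. A general $\sigma$ is thus non-zero at $e_0$ and at every $e_j$ with $j$ good.

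Let $Z\subset\PP^q$ be the zero locus of such a $\sigma$. If $Z$ is non-empty, it has codimension at most $r$. It then meets the linear space spanned by $e_0$ and the good $e_j$, which has dimension at least $r$. The intersection is closed and $T$-invariant, so it contains a fixed point. Since $w_0,\ldots,w_q$ are distinct, this fixed point is $[e_0]$ or one of the good $[e_j]$, a contradiction. Hence $\sigma$ vanishes nowhere.
\end{proof}

\begin{cor}\label{cor:light}
Suppose that $\dim\bT=2$, and that some $T$-bundle of rank $r$ has roots but is not free. Then each weight lies on at most $4r-4$ connecting lines.
\end{cor}
\begin{proof}
Suppose that $w_0$ lies on at least $4r-3$ connecting lines. Draw a line through $w_0$ which contains no other weight. One of the two open half-planes it bounds contains weights $w_1,\ldots,w_{2r-1}$ lying on distinct lines through $w_0$. Number them in angular order. Then $w_2,\ldots,w_{2r-1}$ lie strictly on one side of the line through $w_0$ and $w_1$, and Proposition \ref{prop:section} applies.
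\end{proof}

\section{Configurations of Weights}\label{sec:config}
We now need lower bounds to set against Proposition \ref{prop:heavy} and Corollary \ref{cor:light}. The first part of the next proposition is the weak Dirac theorem, with the constant obtained by Han \cite{han} from a Hirzebruch-type inequality. The second part is a version with multiplicities.

\begin{prop}\label{prop:dirac}
Let $W\subset\QQ^2$ be a non-empty finite set.
\begin{enumerate}
\item If $W$ is not collinear, then some point of $W$ lies on at least $|W|/3$ connecting lines.
\item Let $\mu:W\to\ZZ_{>0}$ have total mass $m$, and suppose that every line has mass at most $m/3$. Then there are $w\in W$ and points $v_1,\ldots,v_q\in W\setminus\{w\}$ on distinct lines through $w$ such that $\sum\mu(v_a)\geq m/6$.
\end{enumerate}
\end{prop}

We use two results of Langer \cite[Theorems 0.1 and 8.7]{langer}, which we state for line arrangements. Let $\Delta=\sum a_iD_i$, where the $D_i\subset\PP^2_\CC$ are distinct lines and $0<a_i\leq1$ are rational. Let $\Sigma$ be the set of their intersection points. For $x\in\Sigma$, let $a_x$ be the sum and $b_x$ the maximum of the coefficients of the lines through $x$. Assume that $a_x\leq2$ for all $x$, so that the pair is log canonical, and that $\sum a_i\geq3$. Then
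\begin{equation}\label{eqn:bmy}
\frac13\Big(\sum a_i-3\Big)^2\leq3-\sum_ia_i\big(2-|D_i\cap\Sigma|\big)+\sum_{x\in\Sigma}(\epsilon_x-1).
\end{equation}
Here the local orbifold Euler number $\epsilon_x$ equals $(1-a_x+b_x)(1-b_x)$ if $2b_x\geq a_x$, and is at most $(1-a_x/2)^2$ otherwise.

\begin{proof}[Proof of Proposition \ref{prop:dirac}]
Consider any $\mu:W\to\ZZ_{>0}$ of total mass $m$ such that points have mass at most $m/3$ and lines have mass at most $2m/3$. For a connecting line $L$, let $m_L$ be its mass and $n_L$ the largest mass of a point on it. Let $c_L$ be the sum of $\mu(v)\mu(v')$ over the unordered pairs of distinct points of $W\cap L$, and set
$$
g_L=\begin{cases}
n_L(m_L-n_L)&2n_L\geq m_L,\\
m_L^2/4&2n_L<m_L.
\end{cases}
$$

Apply \eqref{eqn:bmy} to the lines dual to the points $w\in W$, with coefficients $3\mu(w)/m$. These coefficients sum to $3$. The points $x\in\Sigma$ correspond to the connecting lines $L$, and $\epsilon_x-1\leq-a_x+9g_L/m^2$. Since $\sum_ia_i|D_i\cap\Sigma|=\sum_xa_x$, we obtain $\sum_Lg_L\geq m^2/3$. Each pair of points lies on exactly one line, so $\sum_Lc_L\leq m^2/2$. Hence
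\begin{equation}\label{eqn:count}
\sum_L(2g_L-c_L)\geq m^2/6.
\end{equation}

For the first part, if some line contains more than $2|W|/3$ points, then any point of $W$ off this line will do. Otherwise take $\mu=1$. Then $2g_L-c_L=|W\cap L|/2$, and \eqref{eqn:count} says that the average point lies on at least $|W|/3$ connecting lines.

For the second part, we claim that $2g_L-c_L\leq n_L(m_L-n_L)$. If $2n_L\geq m_L$, this follows from $c_L\geq g_L$. Otherwise
$$
2g_L-c_L=\frac12\sum_{v\in W\cap L}\mu(v)^2\leq\frac12n_Lm_L\leq n_L(m_L-n_L).
$$
For $w\in W\cap L$, let $n_{L,w}$ be the largest mass of a point of $L$ other than $w$. This equals $n_L$ except possibly at one point of mass $n_L$. Therefore
$$
\sum_{w\in W}\mu(w)\sum_{L\ni w}n_{L,w}\ \geq\ \sum_Ln_L(m_L-n_L)\ \geq\ m^2/6,
$$
and $\sum_{L\ni w}n_{L,w}\geq m/6$ for some $w$.
\end{proof}

\section{Splitting on $\PP^n$}\label{sec:splitting}
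We can now prove the theorems of the introduction. In both proofs, $\E$ denotes the pullback of $\V$ to $U$. We may assume that $r\geq 2$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose that $\E$ is not free. The weights are not all equal, so Proposition \ref{prop:fixed} shows that each has multiplicity at most $r$. Every fixed component therefore has dimension less than $r$, which proves the first part.

For the second part, replace $\bT$ by a two-dimensional subtorus; this can only enlarge the fixed components. The weights now span an affine plane. Let $W$ be the set of weights of multiplicity at least four. By hypothesis, their total multiplicity $m$ is at least $12r$. By Proposition \ref{prop:fixed}, every line has mass at most $r\leq m/3$. Proposition \ref{prop:dirac} provides $w\in W$ and weights $v_a$ on distinct lines through $w$ with $\sum\mu(v_a)\geq m/6\geq2r$. This contradicts Proposition \ref{prop:heavy}.
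\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first part, we may again assume that $\dim\bT=2$. Suppose that $\E$ is not free. By Theorem \ref{thm:roots} it has roots. Corollary \ref{cor:light} and Proposition \ref{prop:dirac} then show that there are at most $12r-12$ distinct weights. Those of multiplicity at most three therefore account for at most $36r-36$ coordinates. By the second part of Theorem \ref{thm:fixed}, the others account for fewer than $12r$. Hence $n+1<48r$, contrary to the hypothesis.

In the second part, the assumption on the orbits means that $w_0,\ldots,w_n$ are distinct and that no three of them are collinear. Renumber so that $w_0$ and $w_1$ are the ends of an edge of their convex hull. Both hypotheses of Proposition \ref{prop:section} then hold with $q=n\geq2r$. Since $\E$ has roots by Theorem \ref{thm:roots}, it is free.
\end{proof}

\begin{cor}\label{cor:symmetry}
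Suppose that $\Char K=0$, and let $\V$ be a non-split vector bundle on $\PP^n$ of rank at most $n/48$. Then the group $G=\{g\in\mathrm{PGL}_{n+1}\mid g^*\V\cong\V\}$ contains no two-dimensional torus.
\end{cor}
\begin{proof}
The pairs consisting of an element $g\in G$ and an isomorphism $g^*\V\cong\V$ form a linear algebraic group surjecting onto $G$. A maximal torus $T'$ of this group surjects onto a maximal torus $\bT$ of $G$. The kernel of $T'\to\bT$ decomposes $\V$ into eigenbundles. After twisting by a character of $T'$, each of these is $\bT$-equivariant. If $\dim\bT\geq2$, they would all split by Theorem \ref{thm:main}.
\end{proof}

\begin{ex}\label{ex:sharp}
The null correlation bundle on $\PP^3$ is equivariant for the maximal torus of $\mathrm{Sp}_4$, whose weights are the vertices of a square. The indecomposable rank three bundle of Horrocks on $\PP^5$ \cite{horrocks78} is equivariant for $\mathrm{SL}_3$ acting on the sum of the standard representation and its dual \cite{dms}. Here the weights are the vertices of a hexagon. Thus the second part of Theorem \ref{thm:main} fails for $n=2r-1$ when $r=2$ or $r=3$.

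In characteristic two, Tango's indecomposable rank two bundle on $\PP^5$ \cite{tango76} is, up to a twist, the pullback of a Cayley bundle along the purely inseparable map from $\PP^5$ to the five-dimensional quadric \cite{faenzi}. It is therefore equivariant for the maximal torus of $G_2$, again with weights at the vertices of a hexagon. So the hypothesis on the characteristic cannot be dropped from the second part of Theorem \ref{thm:main} or, in view of Proposition \ref{prop:section}, from Theorem \ref{thm:roots}.
\end{ex}

\begin{rem}
Theorem \ref{thm:roots} also applies to $K^*$-actions. In that case, however, the weights are collinear, so Propositions \ref{prop:heavy} and \ref{prop:section} have only one direction to work with. An affirmative answer to the following question would extend Theorem \ref{thm:main} to every non-trivial torus action, in the range $r\leq n/2$.
\end{rem}

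\begin{question}\label{question}
Suppose that $\Char K=0$ and $\dim\bT=1$. Is every $T$-bundle of rank at most $n/2$ which has roots free?
\end{question}

\begin{thebibliography}{DMS92}

\bibitem[Bot67]{bott}
R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem[CF96]{curto-fialkow}
R.~Curto and L.~Fialkow, \emph{Solution of the truncated complex moment problem for flat data}, Mem. Amer. Math. Soc. \textbf{119} (1996), no.~568.

\bibitem[CN20]{chen-ngo}
T.~H. Chen and B.~C. Ng\^o, \emph{On the Hitchin morphism for higher-dimensional varieties}, Duke Math. J. \textbf{169} (2020), 1971--2004.

\bibitem[DMS92]{dms}
W.~Decker, N.~Manolache, and F.-O. Schreyer, \emph{Geometry of the Horrocks bundle on $\PP^5$}, Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, Cambridge Univ. Press, 1992, 128--148.

\bibitem[Fae]{faenzi}
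D.~Faenzi, \emph{Cohomology of Tango bundle on $\PP^5$}, J. Math. Kyoto Univ. \textbf{43} (2003).

\bibitem[Fal81]{faltings}
G.~Faltings, \emph{Ein Kriterium f\"ur vollst\"andige Durchschnitte}, Invent. Math. \textbf{62} (1981), 393--401.

\bibitem[Han17]{han}
Z.~Han, \emph{A note on the weak Dirac conjecture}, Electron. J. Combin. \textbf{24} (2017), Paper 1.63.

\bibitem[Har74]{hartshorne}
R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[Hor64]{horrocks64}
G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[Hor78]{horrocks78}
G.~Horrocks, \emph{Examples of rank three vector bundles on five-dimensional projective space}, J. London Math. Soc. (2) \textbf{18} (1978), 15--27.

\bibitem[IS13]{ilten-suess}
N.~Ilten and H.~S\"u\ss{}, \emph{Equivariant vector bundles on $T$-varieties}, arXiv:1305.0024 (2013).

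\bibitem[Kan88]{kaneyama}
T.~Kaneyama, \emph{Torus-equivariant vector bundles on projective spaces}, Nagoya Math. J. \textbf{111} (1988), 25--40.

\bibitem[Kap99]{kapranov}
M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[Kly89]{klyachko}
A.~Klyachko, \emph{Equivariant bundles over toric varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1001--1039.

\bibitem[Lan03]{langer}
A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

\bibitem[Nav87]{navarro}
V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. \textbf{90} (1987), 11--76.

\bibitem[Sta20]{stapleton}
D.~Stapleton, \emph{A noncombinatorial proof that toric rank 2 bundles on projective space split}, arXiv:2001.11075 (2020).

\bibitem[Tan74]{tango74}
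H.~Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $\mathrm{Gr}(n,1)$}, J. Math. Kyoto Univ. \textbf{14} (1974), 415--460.

\bibitem[Tan76]{tango76}
H.~Tango, \emph{On morphisms from projective space $\PP^n$ to the Grassmann variety $\mathrm{Gr}(n,d)$}, J. Math. Kyoto Univ. \textbf{16} (1976), 201--207.

\end{thebibliography}

\end{document}
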